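\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\title{Tomescu's coloring problem for $\ell$-connected graphs of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $P_G(x)$ for the number of proper $x$-colorings of a graph $G$. Engbers, Erey, Fox, and He showed that for fixed $k\ge4$ and $\ell\ge3$, the maximum of $P_G(k)$ over $\ell$-connected $k$-chromatic graphs on $n$ vertices is asymptotic to $k!(k-1)^{n-k-\ell+1}$ as $n\to\infty$. We remove the assumption that $n$ is large. For all $x\ge k\ge4$, all $\ell\ge3$ and all $n$, we determine the maximum of $P_G(x)$ up to a factor $\exp(O(\ell^2\log x/x))$. For fixed $\ell$ and large $k$, the extremal graphs change abruptly near
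\[
n=\frac{2(\ell-1)}{\ell-2}\,x\log x,
\]
and we locate the change to within three values of $n$. Below it they have as few edges as possible, and above it the extremal graph is unique. For arbitrary parameters we prove the structure theorem of Engbers, Erey, Fox, and He for $n\ge Cx(\ell+\log x)$, which is optimal up to the absolute constant $C$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. An {\it $x$-coloring} of $G=(V,E)$ is a map $c:V\to[x]$ that gives adjacent vertices different values, and the {\it chromatic polynomial} $P_G(x)$ counts these maps. A graph is {\it $k$-chromatic} if its chromatic number $\chi(G)$ equals $k$. We write $(x)_k=x(x-1)\cdots(x-k+1)$, and logarithms are natural.

The largest possible value of $P_G(x)$ has been studied for graphs with a given number of edges \cite{LPS}, with a given minimum degree \cite{Engbers,GS}, and for $2$-connected graphs \cite{EngGal}. For connected $k$-chromatic graphs, Tomescu conjectured the answer, first for $x=k$ \cite{To} and later for all $x\ge k$ \cite{To90}. Knox and Mohar proved the cases $k=4,5$, Fox, He, and Manners proved the case $x=k$, and Sun, Wang, and Zeng recently proved the remaining cases.

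\begin{theorem}[\cite{FHM,KM1,KM2,SWZ}]\label{thm:tom}
Let $x\ge k\ge4$ be integers. Every connected $k$-chromatic graph $G$ on $n$ vertices satisfies $P_G(x)\le(x)_k(x-1)^{n-k}$. Equality holds exactly when the $2$-core of $G$ is $K_k$, that is, when $G$ is a $k$-clique with trees attached.
\end{theorem}

Engbers, Erey, Fox, and He \cite{EEFH} considered the same problem for $\ell$-connected graphs. Let $M=M(n,k,\ell,x)$ be the maximum of $P_G(x)$ over $\ell$-connected $k$-chromatic graphs on $n$ vertices, and call a graph attaining it {\it extremal}. For $\ell=2$ and $x=k$ they found $M$ for every $n$. For $\ell\ge3$ their answer involves the following graphs.

\begin{definition}
An {\it $(X,Y,Z)$-graph} has vertex set $X\sqcup Y\sqcup Z$, where $X$ is a $(k-1)$-clique, $Y$ is an independent set of size $\ell$, each vertex of $X$ has a neighbor in $Y$, and each vertex of $Z$ has neighborhood $Y$. For $\ell\le k$, let $G^*$ be the $(X,Y,Z)$-graph whose edges between $X$ and $Y$ are all the edges from one vertex $y_1\in Y$ to $X$, together with a matching of $Y\setminus\{y_1\}$ into $X$.
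\end{definition}

The number of $x$-colorings of an $(X,Y,Z)$-graph that are constant on $Y$ is
\[
B=(x)_k(x-1)^{n-k-\ell+1}.
\]

\begin{theorem}[\cite{EEFH}]\label{thm:eefh}
Fix $x=k\ge4$ and $\ell\ge3$, and let $n$ be sufficiently large. Then $B\le M\le B+O((k-2)^n)$, and every extremal graph is an $(X,Y,Z)$-graph. If $\ell\le k$, the only extremal graph is $G^*$.
\end{theorem}

It is pointed out in \cite{EEFH} that the structural argument extends to fixed $x>k$ once Theorem~\ref{thm:tom} is known. In either case $n$ must exceed an unspecified function of the other parameters. Our first result has no such hypothesis.

\begin{theorem}\label{thm:all}
Let $x\ge k\ge4$ and $\ell\ge3$. For every $n$ for which an $\ell$-connected $k$-chromatic graph on $n$ vertices exists,
\[
M=(x)_k\max\left\{x^{n-k}\Big(1-\frac1x\Big)^{\ell(n-k)/2},\ \frac{P_{K_{\ell,n-k}}(x)}{x^{\ell}}\right\}\exp\left(O\Big(\frac{\ell^2\log x}{x}\Big)\right),
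\]
where the implied constant is absolute.
\end{theorem}

This is an asymptotic formula for $M$, uniform in $n$ and $k$, whenever $\ell=o(\sqrt{x/\log x})$. The two terms come from very different graphs. For fixed $\ell$ we can say almost exactly where one kind gives way to the other.

\begin{theorem}\label{thm:trans}
For every $\ell\ge3$ there is $k_0$ such that the following holds for $x\ge k\ge k_0$ and $n\ge k+2\ell$. Put
\[
\mu=\left\lceil\frac{\ell(n-k+1)}2\right\rceil,\qquad n^*=k+\frac{(\ell-1)(2x-1)\log x-3\ell+2}{\ell-2}.
\]
\begin{itemize}
\item[a)] If $n\ge n^*+1$, then $G^*$ is the only extremal graph.
\item[b)] If $n\le n^*-2$, then every extremal graph contains $K_k$ and has exactly $\binom k2+\mu$ edges, and
\[
M=\left(1+O_\ell\Big(\frac{\log x}{x^2}\Big)\right)(x)_k\,x^{n-k}\Big(1-\frac1x\Big)^{\mu}.
\]
\item[c)] For the at most three remaining values of $n$, every extremal graph is of one of these two kinds.
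\end{itemize}
\end{theorem}

For example, for $3$-connected graphs and $x=k$, the threshold is $n^*=(4k-2)\log k+k-7$. The number $\binom k2+\mu$ is the least number of edges in an $\ell$-connected $k$-chromatic graph on $n$ vertices \cite{EKS}. Some relation between $k$ and $\ell$ is necessary in Theorem~\ref{thm:trans}: we show in Proposition~\ref{prop:third} that for $\ell\approx\log^3k$ there are orders at which neither kind of graph is extremal.

For arbitrary parameters, we find the order of magnitude of $n$ at which the structure in Theorem~\ref{thm:eefh} is forced.

\begin{theorem}\label{thm:large}
There is an absolute constant $C$ such that if $x\ge k\ge4$, $\ell\ge3$ and $n\ge Cx(\ell+\log x)$, then
\[
B\le M\le\left(1+2^\ell x\Big(\frac{x-2}{x-1}\Big)^{n-k-\ell}\right)B,
\]
and every $\ell$-connected $k$-chromatic graph $G$ on $n$ vertices with $P_G(x)\ge B$ is an $(X,Y,Z)$-graph. For all $x,k,\ell$, the last assertion fails for some $n=\Omega(x(\ell+\log x))$.
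\end{theorem}

In this range we also make progress on the problem, posed in \cite{EEFH}, of identifying the extremal graphs when $\ell>k$. Theorem~\ref{thm:exact} finds the unique one for all $\ell\ge\binom k2-1$. For $k\ge5$ it was known only for $\ell>(k-1)(k-2)$.

Section~\ref{sec:back} collects our tools and outlines the proofs. Section~\ref{sec:crit} strengthens Theorem~\ref{thm:tom} for critical graphs. We prove Theorem~\ref{thm:large} in Section~\ref{sec:large}, and Theorems~\ref{thm:all} and~\ref{thm:trans} in Section~\ref{sec:all}. The last section discusses what remains open.

\section{Background}\label{sec:back}

Throughout, $x\ge k\ge4$ and $\ell\ge3$ are integers, a coloring is an $x$-coloring, and $|G|$ and $e(G)$ are the numbers of vertices and edges of $G$. Put $\beta=-\log(1-1/x)$, so that $1/x\le\beta\le1/(x-1)$. We use three normalizations of $P_G(x)$:
\[
q(G)=\frac{P_G(x)}{x^{|G|}},\qquad \Phi(G)=\frac{P_G(x)}{(x)_k(x-1)^{|G|-k}},\qquad D(G)=\log\frac{q(K_k)}{q(G)}=\beta(|G|-k)-\log\Phi(G).
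\]
Extremal graphs minimize $D$. For a uniformly random coloring $c$ of $G$, let $p_{uv}=\Pr[c(u)=c(v)]$ and $\sigma_v=\E|c(N(v))|$.

By Theorem~\ref{thm:tom}, $\Phi(G)\le1$ whenever $G$ is connected and $\chi(G)\ge k$. If $H$ is a nonempty subgraph of a connected graph $G$, greedy coloring gives $\Phi(G)\le\Phi(H)$. Identifying two nonadjacent vertices $u,v$ multiplies $\Phi$ by $(x-1)p_{uv}$. It creates no new component, does not lower $\chi$, and lowers the minimum degree by at most one.

For $j\le x$ we have
\begin{equation}\label{eq:clique}
-\log q(K_j)\le-x\int_0^{j/x}\log(1-u)\,du\le \frac{j^2}x.
\end{equation}
If $G$ has $\kappa$ components, let $A(G)=\beta(\kappa-1)$ when $\chi(G)\ge k$, and $A(G)=\beta(\kappa-1)+k^2/x$ otherwise. A connected graph on $j$ vertices has at most $x(x-1)^{j-1}$ colorings, so Theorem~\ref{thm:tom} and \eqref{eq:clique} give
\begin{equation}\label{eq:A}
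\Phi(G)\le e^{A(G)}.
\end{equation}

A $k$-chromatic graph is {\it $k$-critical} if all its proper subgraphs are $(k-1)$-colorable. Such a graph is connected and has minimum degree at least $k-1$. We need two classical results.

\begin{theorem}[Gallai \cite{Gallai}]\label{thm:gallai}
A $j$-critical graph with connected complement has at least $2j-1$ vertices.
\end{theorem}

\begin{theorem}[Kleitman and West \cite{KW}]\label{thm:kw}
A connected graph $G$ with minimum degree at least $3$ has a spanning tree with at least $|G|/4$ leaves.
\end{theorem}

The next lemma is a variant of the Overprediction Lemma of Fox, He, and Manners \cite{FHM}, and uses their random ordering.

\begin{lemma}\label{lem:entropy}
Let $c$ be a uniformly random coloring of $G$, and let $V=W\sqcup L$, where each vertex of $L$ has a neighbor in $W$. Then, with $\mathbf H$ denoting entropy,
\begin{equation}\label{eq:entropy}
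\log P_G(x)\le\mathbf H(c|_W)+|L|\log(x-1)-\frac1{2x}\sum_{v\in L}(\sigma_v-1).
\end{equation}
If $G$ is connected, has minimum degree at least $3$, and $\sigma_v\ge\sigma\ge1$ for all $v$, then
\begin{equation}\label{eq:sigma}
\log\Phi(G)\le\frac{k^2}x-\frac{(\sigma-1)|G|}{8x}.
\end{equation}
\end{lemma}

\begin{proof}
Reveal $c$ on $W$, and then on $L$ in a uniformly random order. Suppose that $1+y_v$ colors appear on the neighbors of $v\in L$ revealed before $v$. In the chain rule, $v$ contributes at most $\E\log(x-1-y_v)\le\log(x-1)-\E y_v/x$. One color on $N(v)$ is seen in $W$, and each other one is seen with probability at least $1/2$. So $\E y_v\ge(\sigma_v-1)/2$, proving \eqref{eq:entropy}. For \eqref{eq:sigma}, let $L$ be the set of leaves given by Theorem~\ref{thm:kw}, and apply \eqref{eq:A} to the connected graph $G[W]$.
\end{proof}

Adding an edge $uv$ multiplies $P_G(x)$ by $1-p_{uv}$. We estimate this factor as follows.

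\begin{lemma}\label{lem:edge}
Let $u,v$ be nonadjacent vertices of degrees $d_u,d_v$ in an $x$-colorable graph. If $d_v<x$, then $p_{uv}\le1/(x-d_v)$. If $d_u,d_v\le x/2$, then
\[
\frac1x-\frac{4d_ud_v}{x^3}\le p_{uv}\le\frac1x+\frac4{x^2}\,\E|c(N(u))\cap c(N(v))|.
\]
\end{lemma}

\begin{proof}
Condition on the colors of all other vertices. Suppose that $a$ colors appear on $N(u)$, $b$ on $N(v)$, and $i$ on both. Then $c(u)=c(v)$ with probability
\[
\frac{x-a-b+i}{(x-a)(x-b)}=\frac1x-\frac{ab}{x(x-a)(x-b)}+\frac{i}{(x-a)(x-b)},
\]
and all three bounds follow.
\end{proof}

Finally, let $g(a,b)=-\log q(K_{a,b})$, so that $g(a,0)=0$ and $g(1,b)=\beta b$. Let $\stir aj$ be the number of partitions of an $a$-set into $j$ classes. Note that
\begin{equation}\label{eq:stirling}
\stir aj\le \frac{j^a}{j!}\le\frac{2^{a(j-1)}}{j!}.
\end{equation}

\begin{lemma}\label{lem:g}
Let $a,b\ge1$.
\begin{itemize}
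\item[(i)] The ratio $g(a,b)/(ab)$ is nonincreasing in each variable. In particular, $g(a,b)\le\beta ab$.
\item[(ii)] $g(a+1,b)\ge g(a,b)+\beta$.
\item[(iii)] The difference $g(a,b)-\beta b$ is at most $(a-1)\log x$, and at most $a\log(x/r)+2(r-1)b/x$ for every integer $1\le r\le x/2$.
\item[(iv)] $e^{-g(a,b)}=\sum_j\stir aj(x)_jx^{-a}(1-j/x)^b\le\sum_j\stir ajx^{j-a}e^{-j\beta b}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $q(K_{a,b})=\E(1-j/x)^b$, where $j$ is the number of distinct values among $a$ independent uniform colors. This gives (iv). By the power mean inequality and the symmetry of $g$, it also gives (i). For (iii), keep only the outcomes in which the $a$ colors are all equal, or all lie in $[r]$. For (ii), the new vertex has at most $x-1$ available colors.
\end{proof}

Here is the plan. The main obstacle is that we must keep the whole factor $(x)_k$ coming from the chromatic number while extracting a further saving from the minimum degree, in a graph that need not contain $K_k$. Section~\ref{sec:crit} overcomes this by showing that additional vertices in a critical subgraph cost more than vertices of degree $\ell$ do. For large $n$, entropy then shows that many vertices have a neighborhood that is usually monochromatic, and Theorem~\ref{thm:tom} forces these neighborhoods to coincide. For smaller $n$, we treat edges between vertices of low degree by Lemma~\ref{lem:edge} and the other edges by H\"older's inequality. These two kinds of edges give the two terms in Theorem~\ref{thm:all}.

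\section{Critical Graphs}\label{sec:crit}

For $x\ge k\ge1$, write $\phi_{k,x}(J)=P_J(x)/((x)_kx^{|J|-k})$. Suppose that $k\ge2$ and that $v$ is a vertex of degree $d$ in $J$. Let $S$ be a random set containing each vertex outside $N(v)\cup\{v\}$ independently with probability $1/x$. Choosing the color class of $v$ gives $P_J(x)=x\sum_SP_{J-v-S}(x-1)$, summed over the independent sets $S$. Equivalently,
\begin{equation}\label{eq:rec}
\phi_{k,x}(J)=\Big(1-\frac1x\Big)^{d-k+1}\,\E\big[\mathbf 1_{\{S\text{ independent}\}}\,\phi_{k-1,x-1}(J-v-S)\big].
\end{equation}
If $\chi(J)\ge k$, we can choose $v$ with $d\ge k-1$. Induction on $k$ then gives a bound of Tomescu \cite{ToBook}:
\begin{equation}\label{eq:weak}
\phi_{k,x}(J)\le1\quad\text{whenever }\chi(J)\ge k.
\end{equation}

The next theorem is the main result of this section. Its proof uses Gallai's theorem for small graphs, as in \cite{SWZ}, and identifies vertices that often share a color, as in \cite{FHM}.

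\begin{theorem}\label{thm:crit}
There is an absolute constant $\gamma>0$ with the following property. Let $H$ be $k$-critical, and let $J$ be obtained from $H$ by at most $\gamma k$ identifications of nonadjacent vertices. Then
\[
D(J)\ge g(a,|J|-k)\qquad\text{for every integer }1\le a\le\gamma k.
\]
\end{theorem}

\begin{proof}
Let $Q=10^{12}$. Choose $\eps$ small in terms of $Q$, and then $\gamma$ small in terms of $\eps$. We may assume that $k\ge1/\gamma$ and $P_J(x)>0$. The graph $J$ is connected, has $\chi(J)\ge k$, and has minimum degree at least $(1-2\gamma)k$. Put $j=|J|$. In the first three cases we show that $D(J)\ge2\gamma k(j-k)/x$, which is enough by Lemma~\ref{lem:g}(i).

\medskip
\textbf{Case 1:} $j\le1.3k$.

The graph $H$ is a join of critical graphs $H_i$ with connected complements. Suppose that $u$ of them are single vertices. By Theorem~\ref{thm:gallai},
\[
0.4k\ge|H|-k\ge\sum_i(\chi(H_i)-1)\ge\frac{k-u}2,
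\]
so $u\ge k/5$. If $u=k$, then $J=K_k$ and there is nothing to prove. Otherwise, note that these $u$ vertices are adjacent to all other vertices of $J$. Coloring them first and applying \eqref{eq:weak} to the rest gives $P_J(x)\le(x)_k(x-u)^{j-k}$. Thus $D(J)\ge k(j-k)/(5x)$.

\medskip
\textbf{Case 2:} $1.3k<j\le Qk$ and $x\ge100Qk$.

Add the edges of $J$ one at a time. Lemma~\ref{lem:edge} gives $-\log q(J)\ge0.99e(J)/x\ge0.62k^2/x$. Also $-\log q(K_k)\le\binom k2/(x-k)\le0.51k^2/x$. So $D(J)\ge0.1k^2/x\ge2\gamma Qk^2/x$.

\medskip
\textbf{Case 3:} $1.3k<j\le Qk$ and $x<100Qk$.

Suppose that $J'$ is obtained from $J$ by deleting $r$ vertices, that $0\le i\le\min\{r,\eps k+1\}$, and that $\chi(J')\ge k-i$. We claim that
\[
\phi_{k-i,x-i}(J')\le e^{-\eps(\eps k-r)}.
\]
Taking $i=r=0$ will give $D(J)\ge\eps^2k\ge2\gamma Qk$, as required.

We use downward induction on $r$. For $r\ge\eps k$ the claim follows from \eqref{eq:weak}. Let $r<\eps k$ and $x'=x-i$. Then $k/2\le x'\le100Qk$ and $1.2k\le|J'|\le Qk$, and $J'$ has minimum degree at least $(1-2\eps)k$. Apply \eqref{eq:rec} to $J'$ at a vertex $v$. Since $\E e^{\eps(1+|S|)}=1+O_Q(\eps)$, the induction hypothesis gives
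\[
e^{\eps(\eps k-r)}\phi_{k-i,x'}(J')\le\Big(1-\frac1{x'}\Big)^{d_v-k+i+1}\big(\Pr[S\text{ independent}]+O_Q(\eps)\big).
\]
The first factor is always at most $1+O(\eps)$. So it suffices to find $v$ for which either this factor or the probability is at most $1-\Omega_Q(1)$.

Any vertex of degree at least $1.1k$ will do. If there is none, then every vertex lies in at least $0.1k$ of the sets $F_v=V(J')\setminus N(v)$. A random choice shows that some $T=\lceil10Q\log(4Q)\rceil$ of these sets cover all but at most $k/4$ vertices. As $\chi(J')\ge3k/4$, some $F_v$ induces a graph of chromatic number at least $k/(2T)$, and therefore spans $\Omega_Q(k^2)$ edges. For this $v$, the set $S$ equals any given one of these edges with probability at least $x'^{-2}(1-1/x')^{Qk}=\Omega_Q(k^{-2})$. Hence $S$ is independent with probability $1-\Omega_Q(1)$, proving the claim.

\medskip
\textbf{Case 4:} $j>Qk$.

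Put $\tau=j/x$ and $\Gamma=g(a,j-k)-\beta(j-k)$, so that $0\le\Gamma\le2a\tau$. We must show that $-\log\Phi(J)\ge\Gamma$. Let $r=1+\lfloor\Gamma/(4\tau)\rfloor\le a$. Lemma~\ref{lem:g}(iii) gives $\Gamma\le a\log(x/r)+\Gamma/2$, and so
\[
\Gamma\le\min\{4r\tau,\ 2a\log(x/r)\}.
\]
Let $s=\lceil200\max\{r,k^2/j\}\rceil$, which is at most $e^{-20}k$. Starting from $J$, identify a pair with $p_{uv}\ge1/s$ for as long as the current graph has one. Each step multiplies $\Phi$ by at least $(x-1)/s\ge e^{19}$, and $\Phi$ never exceeds $1$.

Suppose that there are at least $k/4$ steps. Then $-\log\Phi(J)\ge\frac k4\log\frac{x-1}s$. If $r\le k^2/j$, this exceeds $4k\ge4r\tau\ge\Gamma$. Otherwise $s\le201r$, and it exceeds $2\gamma k\log(201x/s)\ge\Gamma$.

Suppose that there are fewer than $k/4$ steps. The final graph has at least $j/2$ vertices, minimum degree at least $k/2$, and $p_{uv}<1/s$ for all pairs. Considering $s$ neighbors of any vertex $v$ gives $\sigma_v\ge s-\binom s2/s=(s+1)/2$. By \eqref{eq:sigma},
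\[
-\log\Phi(J)\ge\Big(\frac{s-1}{32}-\frac{k^2}j\Big)\tau\ge4r\tau\ge\Gamma.\qedhere
\]
\end{proof}

We deduce a uniform gap below the equality case of Theorem~\ref{thm:tom}.

\begin{lemma}\label{lem:gap}
There is an absolute constant $0<\delta<1$ such that $\Phi(G)\le1-\delta/x$ for every connected graph $G$ with $\chi(G)\ge k$ whose $2$-core is not $K_k$.
\end{lemma}

\begin{proof}
Let $H$ be a $k$-critical subgraph of $G$. If $H=K_k$, extend it to a connected spanning subgraph $G_0$ with $2$-core $H$, and let $uv$ be an edge of $G$ outside $G_0$. A shortest $u$--$v$ path in $G_0$ has some length $d\ge2$, and all its colorings extend to $G_0$ in equally many ways. So in $G_0$ we have $p_{uv}=(1+(-1)^d(x-1)^{1-d})/x\ge8/(9x)$, which suffices.

Now let $H\ne K_k$. It is enough to bound $\Phi(H)$. If $k\ge2/\gamma$, then Theorem~\ref{thm:crit} with $a=2$ and Lemma~\ref{lem:g}(ii) give $\Phi(H)\le1-1/x$. Suppose next that $|H|\ge16(k^2+1)$. If some pair in $H$ has $p_{uv}\ge1/2$, identifying it shows that $\Phi(H)\le2/3$. Otherwise every $\sigma_v$ is at least $3/2$, and \eqref{eq:sigma} gives $\Phi(H)\le e^{-1/x}$.

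Only finitely many graphs $H$ remain. For each, $x(1-\Phi(H))$ is positive for all $x\ge k$ by Theorem~\ref{thm:tom}. As $x\to\infty$ it tends to $e(H)-\binom k2-(|H|-k)\ge(k-3)(|H|-k)/2>0$. So it is bounded away from zero.
\end{proof}

\section{Graphs of Large Order}\label{sec:large}

In this section we prove Theorem~\ref{thm:large}, and then compare the $(X,Y,Z)$-graphs with one another.

\subsection{Structural Lemmas}

In the next two lemmas, $G$ is an $\ell$-connected $k$-chromatic graph on $n$ vertices with $P_G(x)\ge B$. No assumption is made on $n$.

\begin{lemma}\label{lem:twins}
Let $V=W\sqcup L$, where each vertex of $L$ has a neighbor in $W$, and put $\Delta=12(A(G[W])+1)x$. If $|L|\ge2x\log(2^\ell x)+\Delta+\ell$, then at least $|L|-\Delta-\ell$ vertices have the same neighborhood, and this neighborhood has size $\ell$.
\end{lemma}

\begin{proof}
Write $A=A(G[W])$ and $\theta=2^\ell x$. Choose $v\in L$ with $\sigma_v$ minimum, and a set $S$ of $\ell$ neighbors of $v$. Put $W'=W\cup S$ and $L'=L\setminus S$. Every graph $J$ obtained from $G[W']$ by identifications has $A(J)\le A$. So by \eqref{eq:A}, at most $\stir\ell je^A(x)_k(x-1)^{|W'|-k-\ell+j}$ colorings of $G[W']$ use exactly $j$ colors on $S$.

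Give each such coloring the weight $\theta^{1-j}$. By \eqref{eq:stirling}, the total weight is at most $e^{A+1}B/(x-1)^{|L'|}$. By Jensen's inequality, $\mathbf H(c|_{W'})$ is at most the logarithm of the total weight plus $(\E|c(S)|-1)\log\theta$. Hence \eqref{eq:entropy} gives
\[
0\le\log\frac{P_G(x)}B\le A+1+(\sigma_v-1)\log\theta-\frac1{2x}\sum_{u\in L'}(\sigma_u-1).
\]
Since $|L'|\ge2x\log\theta+\Delta$, it follows that
\[
\Delta(\sigma_v-1)+\sum_{u\in L'}(\sigma_u-\sigma_v)\le\frac\Delta6.
\]
Thus $\sigma_v\le7/6$, and all but at most $\Delta$ vertices $u\in L'$ have $\sigma_u<4/3$. The neighborhood of such a vertex is monochromatic with probability greater than $2/3$.

Let $u,u'$ be two such vertices, possibly equal. More than $B/3$ colorings are constant on each of $N(u)$ and $N(u')$. Unless these are the same set of size $\ell$, this imposes at least $\ell$ identifications, and Theorem~\ref{thm:tom} allows at most $B/(x-1)\le B/3$ such colorings.
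\end{proof}

\begin{lemma}\label{lem:xyz}
Suppose that $z$ vertices of $G$ have the same neighborhood $Y$ of size $\ell$, and that $\eta=2^\ell x\big(\frac{x-2}{x-1}\big)^{z-1}$ is less than $\delta/x$. Then $G$ is an $(X,Y,Z)$-graph and $P_G(x)\le(1+\eta)B$.
\end{lemma}

\begin{proof}
Deleting all but one of the $z$ vertices leaves a connected $k$-chromatic graph. Apply Theorem~\ref{thm:tom} to the graphs obtained from it by identifications inside $Y$. We find that the number of colorings of $G$ with exactly $j\le x$ colors on $Y$ is at most
\[
\stir\ell j(x)_k(x-1)^{n-z+1-k-\ell+j}(x-j)^{z-1}\le\frac{\eta^{j-1}}{j!}B,
\]
where we used \eqref{eq:stirling} and $\frac{x-j}{x-1}\le\big(\frac{x-2}{x-1}\big)^{j-1}$. The terms with $j\ge2$ sum to at most $\eta B$, so $P_G(x)\le(1+\eta)B$.

Moreover, at least $(1-\eta)B$ colorings are constant on $Y$. So $Y$ is independent, and the graph $G/Y$ obtained by identifying $Y$ to one vertex $y$ has $\Phi(G/Y)>1-\delta/x$. By Lemma~\ref{lem:gap}, $G/Y$ is a $k$-clique with trees attached. It has leaves, and its only possible cut vertex is $y$, because $G$ is $2$-connected. Hence $y$ lies in the clique, and all vertices outside the clique are leaves adjacent to $y$. In $G$ these vertices have degree at least $\ell$, so their neighborhood is $Y$.
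\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The $(X,Y,Z)$-graph with all edges between $X$ and $Y$ is $k$-chromatic, and is $\ell$-connected when $|Z|\ge\ell$. So $M\ge B$ for all $n\ge k+2\ell-1$.

Now let $n\ge Cx(\ell+\log x)$ with $C$ large, and let $G$ be $\ell$-connected and $k$-chromatic with $P_G(x)\ge B$. Let $L_0$ be the set of leaves of a spanning tree, with $|L_0|\ge n/4$. If $k^2\le n/200$, apply Lemma~\ref{lem:twins} with $L=L_0$. Here $\Delta\le0.06n+12x$.

If $k^2>n/200$, then $k>C\ell/200$, so $2\ell\le\gamma k$. Let $H$ be a $k$-critical subgraph, and suppose that $|H|\ge n/8$. Then $b=|H|-k\ge n/10$. Theorem~\ref{thm:crit}, Lemma~\ref{lem:g}(iv) and \eqref{eq:stirling} give
\[
(x-1)^{1-\ell}\le\Phi(G)\le\Phi(H)\le e^{\beta b-g(2\ell,b)}\le x^{1-2\ell}\sum_{j\ge1}\frac{(4^\ell xe^{-\beta b})^{j-1}}{j!}\le2x^{1-2\ell},
\]
a contradiction. So $|H|<n/8$, and we apply Lemma~\ref{lem:twins} with $L=L_0\setminus V(H)$. Here $\Delta=12x$.

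In both cases we obtain at least $n/10$ vertices with the same neighborhood of size $\ell$. Lemma~\ref{lem:xyz} shows that $G$ is an $(X,Y,Z)$-graph. Applying it again with $z=n-k-\ell+1$ gives the upper bound on $M$.

For sharpness, let $z=\lfloor(x-2)\log(2^{\ell-2}(x-2))\rfloor\ge\ell-1$ and $n=z+k+\ell-1$. Take the join of $K_2$ plus $\ell-2$ isolated vertices with $K_{k-2}$ plus $z+1$ isolated vertices. This graph is $\ell$-connected and $k$-chromatic, and has at least $(x)_k2^{\ell-2}(x-2)^{z+1}\ge B$ colorings. It is not an $(X,Y,Z)$-graph, as every vertex lies in a triangle.
\end{proof}

\subsection{The Second- and Third-Order Terms}

We follow the setup of \cite{EEFH}. Consider an $(X,Y,Z)$-graph with $|Z|\ge\ell$. Put $r=k-1$, $X=\{v_1,\dots,v_r\}$ and $Y_i=Y\setminus N(v_i)$.

The graph has an $r$-coloring exactly when $r-1$ of the sets $Y_i$ cover $Y$. So it is $k$-chromatic exactly when some point of $Y$ lies in no $Y_i$ ({\it Type 1}), or each $Y_i$ has a private point lying in no other $Y_j$ ({\it Type 2}). Deleting fewer than $\ell$ vertices can disconnect the graph only by cutting off part of $X$. So it is $\ell$-connected exactly when
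\begin{equation}\label{eq:conn}
\Big|\bigcap_{i\in I}Y_i\Big|\le r-|I|\qquad\text{for all nonempty }I\subseteq[r].
\end{equation}
In particular, $G^*$ is $\ell$-connected. For $\ell\le k$, every $\ell$-connected graph $G$ of Type 1 contains $G^*$. Indeed, if $y_1$ is complete to $X$, then Menger's theorem in $G-y_1$ gives a matching of $Y\setminus\{y_1\}$ into $X$.

For $x=k$ and sufficiently large $n$, the following parts of the next theorem are in \cite{EEFH}: part a), part b) for $\ell<2k-4$, and part c) for $\ell>r(r-1)$ or $k=4$.

\begin{theorem}\label{thm:exact}
Let $n\ge Cx(\ell+\log x)$, where $C$ is a sufficiently large absolute constant.
\begin{itemize}
\item[a)] If $\ell\le k$, then $G^*$ is the only extremal graph.
\item[b)] If $k<\ell\le\binom{k-1}2+1$, then every extremal graph is of Type 1.
\item[c)] If $\ell\ge\binom k2-1$, then the extremal graph is unique. Its sets $Y_i$ have size $r-1$, and only the pairs $Y_{2i-1},Y_{2i}$ may intersect. These intersections have total size $d=\max\{0,r(r-1)-\ell\}$, and all but at most one of the nonempty ones have size $r-2$.
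\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:large} we need only compare $(X,Y,Z)$-graphs. Let $P^{(j)}$ count the extensions of a fixed coloring of $X$ to $Y$ that use exactly $j$ colors on $Y$. Then $P_G(x)=(x)_r\sum_jP^{(j)}(x-j)^{|Z|}$. Here $P^{(1)}=x-r$, each $P^{(j)}$ is at most $(2^\ell x)^j$, and $|Z|\ge5x\log(2^\ell x)$. So an extremal graph maximizes $P^{(2)}$, and subject to this maximizes $P^{(3)}$. Since no $r-1$ of the $Y_i$ cover $Y$,
\begin{equation}\label{eq:P2}
P^{(2)}=\binom{x-r}2(2^\ell-2)+(x-r)\sum_i(2^{|Y_i|}-1).
\end{equation}

a) By \eqref{eq:P2}, $G^*$ beats all other graphs of Type 1. A graph of Type 2 has $\ell\in\{r,r+1\}$ and $|Y_i|\le\ell-r+1\le\ell-2$ for all $i$, whereas $G^*$ has $|Y_i|\ge\ell-2$. If $\ell=r$, one set of $G^*$ has size $\ell-1$. If $\ell=r+1$, then by \eqref{eq:conn} one set of the Type 2 graph has size $1<\ell-2$. Either way, $G^*$ has larger $P^{(2)}$.

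\medskip
Now let $\ell>k$. The $(r-1)$-subsets of an $r$-set satisfy \eqref{eq:conn} and give a graph of Type 1. So by \eqref{eq:conn} and \eqref{eq:P2}, an extremal graph has $|Y_i|=r-1$ for all $i$. Put $s_{ij}=|Y_i\cap Y_j|$. There are $3^{s_{ij}}2^{2(r-1-s_{ij})}$ ways to color $Y$ from the colors of $v_i$, $v_j$ and one color not used on $X$. Hence
\[
P^{(3)}=\text{constant}+(x-r)4^{r-1}\sum_{i<j}(3/4)^{s_{ij}}+P',
\]
where $P'$ counts extensions using three colors of $X$. We have $P'=0$ unless $r=3$ and the $Y_i$ cover $Y$.

\medskip
b) Here $r\ge4$. Suppose that an extremal graph is not of Type 1, so that each $Y_i$ has a private point. Label each $y\in Y$ by $\{i:y\in Y_i\}$. Suppose that some label has size at least $4$, or that two different labels have size $3$. Delete the one or two points concerned, and one private point for each index in their labels. Then insert one point with empty label, and further points as follows, up to renumbering.
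\begin{center}
\begin{tabular}{l|l}
labels found&labels inserted\\\hline
$12\cdots s$ with $s\ge4$&$12,\ 23,\ \dots,\ s1$\\
$123,\ 124$&$12,\ 13,\ 23,\ 14,\ 24$\\
$123,\ 145$&$12,\ 13,\ 23,\ 14,\ 45,\ 5$\\
$123,\ 456$&$12,\ 13,\ 23,\ 45,\ 56,\ 4,\ 6$
\end{tabular}
\end{center}
This preserves $|Y|$ and every $|Y_i|$, enlarges no intersection, and decreases some $s_{ij}$. The result is an $\ell$-connected graph of Type 1 with larger $P^{(3)}$, a contradiction. So all labels have size at most $2$, apart from copies of a single triple, and by \eqref{eq:conn} there are at most $r-3$ copies. Summing the sizes of the labels gives $r(r-1)\le2\ell-r+(r-3)$. This contradicts $\ell\le\binom r2+1$.

\medskip
c) We have $d\le\lfloor r/2\rfloor(r-2)$, so the graph described exists. It is of Type 2 and satisfies \eqref{eq:conn}. Every competitor has $s_{ij}\le r-2$ and $\sum s_{ij}\ge r(r-1)-|\bigcup Y_i|\ge d$. The function $(3/4)^s$ is decreasing and strictly convex. So $\sum(3/4)^{s_{ij}}$ is largest exactly when $\sum s_{ij}=d$ and all but at most one of the nonzero $s_{ij}$ equal $r-2$.

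If $d=0$, this determines the graph. If $d>0$, it forces the sets to cover $Y$ with no point in three of them, so each set has a private point. A set that meets another in $r-2$ points then meets no third set. This gives the graph described. Finally, if $P'>0$, then three $2$-sets cover $\ell\ge5$ points, which again gives this graph.
\end{proof}

\section{Graphs of Arbitrary Order}\label{sec:all}

In this section we prove Theorems~\ref{thm:all} and~\ref{thm:trans}. The case $n=k$ is trivial, so let
\[
m=n-k\ge1,\qquad\Lambda=\min\{\beta\ell m/2,\ g(\ell,m)\},\qquad\lambda=\Lambda/m.
\]
Let $D_{\min}$ be the value of $D$ on an extremal graph. Theorem~\ref{thm:all} says that $D_{\min}=\Lambda+O(\ell^2\log x/x)$. By Lemma~\ref{lem:g},
\begin{equation}\label{eq:Lambda}
\beta m\le\Lambda\le\beta m+(\ell-1)\log x.
\end{equation}

\subsection{The Main Inequality}\label{sec:main}

Assume that $\ell\le x/10$, and let $G$ be $\ell$-connected and $k$-chromatic on $n$ vertices. If $\ell\le\gamma k$, let $H$ be a $k$-critical subgraph of $G$. Otherwise let $H$ be an edgeless subgraph on $k$ vertices. Put $R=V(H)$ and $h=|R|$. Every graph $J$ obtained from $H$ by at most $\ell$ identifications satisfies
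\begin{equation}\label{eq:J}
D(J)\ge\lambda(h-k)-O(\ell^2/x).
\end{equation}
Indeed, in the first case Theorem~\ref{thm:crit} and Lemma~\ref{lem:g}(i) give $D(J)\ge g(\ell,|J|-k)\ge\lambda(|J|-k)$. In the second case $h=k=O(\ell)$, and \eqref{eq:clique} applies.

Let $G_0$ be a minimal spanning subgraph of $G$ in which every vertex outside $R$ has degree at least $\ell$. Each edge of $G_0$ has an end outside $R$ of degree exactly $\ell$, so $e(G_0)\le\ell m$. Let $U$ be the set of vertices outside $R$ of degree greater than $x/2$ in $G_0$. Then $|U|\le4\ell m/x$. Put $W=R\cup U$ and $L=V\setminus W$.

For $v\in L$, let $a_v$ and $b_v$ be the numbers of its $G_0$-neighbors in $W$ and in $L$. Let $L'=\{v\in L:a_v\ge1\}$ and $m'=|L'|$. Note that $a_v+b_v=\ell$ for $v\in L'$, and that all $G_0$-neighbors of $U$ lie in $L'$. Define
\[
w_v=\frac{\beta b_v}2+\frac{g(a_v,m')}{m'},
\]
omitting the second term when $a_v=0$. By Lemma~\ref{lem:g}(i), the two terms are at least $\lambda b_v/\ell$ and $\lambda a_v/\ell$. So $w_v\ge\lambda$.

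\begin{lemma}\label{lem:main}
With this notation,
\[
D(G)\ge\lambda(h-k)+\Big(1-\frac{3\ell}x\Big)\sum_{v\in L}w_v-O\Big(\frac{\ell^2}x\Big)\ge\Big(1-\frac{7\ell}x\Big)\Lambda-O\Big(\frac{\ell^2}x\Big).
\]
\end{lemma}

\begin{proof}
Let $G_1$ be the spanning subgraph formed by $H$ and the edges of $G_0$ between $W$ and $L$. If $m'=0$, then $q(G_1)=q(H)$. Otherwise, give the vertices of $W$ independent uniform colors. Let $\mathbf 1_H$ indicate that $H$ is properly colored, and let $j_v$ be the number of colors on the $G_1$-neighbors of $v\in L'$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
q(G_1)=\E\Big[\mathbf 1_H\prod_{v\in L'}\Big(1-\frac{j_v}x\Big)\Big]\le\prod_{v\in L'}E_v^{1/m'},\qquad E_v=\E\Big[\mathbf 1_H\Big(1-\frac{j_v}x\Big)^{m'}\Big].
\end{equation}
Let $\pi$ range over the partitions of these $a_v$ neighbors with no edge of $H$ inside a class. Form $H_\pi$ by identifying the vertices of $H$ that lie in a common class. Then
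\begin{equation}\label{eq:Ev}
E_v\le\sum_\pi x^{|\pi|-a_v}\,q(H_\pi)\Big(1-\frac{|\pi|}x\Big)^{m'}.
\end{equation}
By \eqref{eq:clique}, $x^j\le e^{\ell^2/x}(x)_j$ for $j\le\ell$. So \eqref{eq:J} and Lemma~\ref{lem:g}(iv) give
\[
E_v\le q(K_k)\exp\big(-\lambda(h-k)-g(a_v,m')+O(\ell^2/x)\big).
\]
Thus $D(G_1)\ge\lambda(h-k)+\sum_{v\in L'}g(a_v,m')/m'-O(\ell^2/x)$.

Now add the edges of $G_0[L]$ one at a time. Each has one end of degree $\ell$ and the other of degree at most $x/2$. By Lemma~\ref{lem:edge}, each raises $D$ by at least $1/x-2\ell/x^2\ge(1-3\ell/x)\beta$. This proves the first inequality. The second follows from $w_v\ge\lambda$ and $h-k+|L|=m-|U|\ge(1-4\ell/x)m$.
\end{proof}

\subsection{The Asymptotic Formula}

For $p\ge d\ge2$, let $F_{p,d}$ be the $d$-regular bipartite graph with vertices $u_i,u_i'$ for $i\in\mathbb Z_p$, in which $u_i$ is joined to $u_i',\dots,u_{i+d-1}'$.

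This graph is $d$-connected. To see this, delete fewer than $d$ vertices. Two cyclically consecutive survivors $u_i,u_{i+j}$ keep a common neighbor unless the deleted set is exactly $\{u_{i+1},\dots,u_{i+j-1},u_{i+j}',\dots,u_{i+d-1}'\}$. This happens for at most one $i$. So the surviving $u_i$ lie in one component, and every surviving $u_i'$ has a neighbor among them.

\begin{lemma}\label{lem:constr}
If $\ell\le x/10$ and $m\ge2\ell$, then
\[
D_{\min}\le\min\Big\{g(\ell,m),\ \Big(1+O\Big(\frac\ell x\Big)\Big)\frac{\beta\ell m}2\Big\}+O\Big(\frac{\ell^2}x\Big).
\]
\end{lemma}

\begin{proof}
Let $F$ be an $\ell$-connected bipartite graph on $m+1$ vertices, and let $Y$ be a set of $\ell$ vertices on one side. Add a disjoint $(k-1)$-clique $X$. Join one vertex of $Y$ to all of $X$, and join $\min\{\ell,k-1\}$ vertices of $X$ to all of $Y$. The resulting graph $G$ is $\ell$-connected and $k$-chromatic. Coloring these special vertices of $X$ first, we see that each coloring of $F$ has at least $(1-2\ell/x)^\ell(x-1)_{k-1}$ extensions. So $D(G)\le-\log q(F)+O(\ell^2/x)$.

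Taking $F=K_{\ell,m+1-\ell}$ gives the first bound. For the second, take $F_{p,\ell}$ with $p=\lfloor(m+1)/2\rfloor$, and if $m$ is even add a vertex with $\ell$ neighbors on one side. This graph has at most $\ell(m+2)/2$ edges and maximum degree at most $\ell+1$. Lemma~\ref{lem:edge} gives $q(F)\ge(1-1/(x-\ell))^{\ell(m+2)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We first bound $D_{\min}$ from below. If $\ell>x/10$, then Theorem~\ref{thm:tom} and \eqref{eq:Lambda} give $D_{\min}\ge\beta m\ge\Lambda-\ell\log x$, which suffices. If $n\ge Cx(\ell+\log x)$, then $M\le(1+1/x)B$ by Theorem~\ref{thm:large}, so $D_{\min}\ge\Lambda-O(\ell/x)$ by \eqref{eq:Lambda}. In the remaining case $\Lambda=O(\ell\log x)$, and Lemma~\ref{lem:main} applies.

For the upper bound, suppose first that $m\ge2\ell$. If $\ell>x/10$, then $M\ge B$ gives $D_{\min}\le\Lambda+\ell\log x$. If $\ell\le x/10$, use Lemma~\ref{lem:constr}, noting that $\Lambda=\beta\ell m/2$ implies $\Lambda\le3\ell\log x$ by \eqref{eq:Lambda}.

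Finally let $m<2\ell$. If $\ell>x/10$, then $D_{\min}\le n\log x=O(\ell\log x)$. If $k\le\ell\le x/10$, then $D_{\min}\le-\log q(K_n)=O(\ell^2/x)$. If $\ell\le x/10$ and $\ell<k$, join $m$ new vertices to the same $\ell$ vertices of $K_k$. This gives $D_{\min}\le-m\log(1-\ell/x)=O(\ell^2/x)$.
\end{proof}

\subsection{The Threshold}

In this subsection $\ell$ is fixed and implied constants may depend on it. We take $k$ large, and $o(\cdot)$ refers to $k\to\infty$, uniformly in $x$ and $n$. By Theorem~\ref{thm:exact}(a), we may assume that $2\ell\le m=O(x\log x)$. We first need a more economical sparse construction.

\begin{lemma}\label{lem:sparse}
$D_{\min}\le\beta\mu+O(\log x/x^2)$.
\end{lemma}

\begin{proof}
Let $p=\lfloor(m+1)/2\rfloor$. If $m$ is odd, let $F=F_{p,\ell}$ and let $v$ be any vertex. If $m$ is even, form $F$ from $F_{p,\ell}$ as follows. Delete $\lfloor\ell/2\rfloor$ edges of the form $u_iu_{i+\ell-1}'$, and add a vertex $v$ joined to their ends and, if $\ell$ is odd, to one further vertex. This graph is $\ell$-connected, because the deleted edges can be rerouted through $v$, and $F-v$ contains $F_{p,\ell-1}$. In both cases $F$ has $m+1$ vertices and $\mu$ edges, and $F-v$ is bipartite with maximum degree at most $\ell$.

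Replace $v$ by a $k$-clique, attaching its $\ell$ edges to distinct clique vertices. The result is $k$-chromatic. It is $\ell$-connected, since deleting a clique vertex amounts to deleting at most one edge of $F$.

Build this graph from the clique and $m$ isolated vertices, adding the edges of $F-v$ first. The ends of such an edge have no common neighbor, so the expected number of colors common to their neighborhoods is $O(1/x)$. By Lemma~\ref{lem:edge}, the edge raises $D$ by at most $\beta+O(x^{-3})$. Each of the last $\ell$ edges raises $D$ by at most $\beta+O(x^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Let $G$ be extremal, and use the notation of Section~\ref{sec:main}. The subgraph $H$ is now $k$-critical. Lemmas~\ref{lem:constr} and~\ref{lem:sparse} give
\begin{equation}\label{eq:Dup}
D(G)\le\Lambda+O(1/x).
\end{equation}
Both $\Lambda$ and $|U|$ are $O(\log x)$, so Lemma~\ref{lem:main} yields
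\begin{equation}\label{eq:stab}
\sum_{v\in L}(w_v-\lambda)=O(\log x/x),
\end{equation}
where every term is nonnegative. Put $t=\beta m'$, and note that $\lambda m'\le\ell t/2$. If $m'>0$, averaging over $L'$ gives an integer $1\le a\le\ell$ with
\begin{equation}\label{eq:avg}
\frac{(\ell-a)t}2+g(a,m')\le\lambda m'+O\Big(\frac{\log x}x\Big).
\end{equation}
By Lemma~\ref{lem:g}(iv), the left side is at least $(\ell-a)t/2+jt+(a-j)\log x-O(1)$ for some $1\le j\le a$. This expression is affine in $(a,j)$. Checking the corners $(1,1)$, $(\ell,\ell)$ and $(\ell,1)$, we see that it is at least
\[
\min\{(\ell+1)t/2,\ t+(\ell-1)\log x\}-O(1).
\]
So one of the following two cases holds.

\medskip
\textbf{Case 1:} $t+(\ell-1)\log x\le\lambda m'+O(1)$.

From $\lambda m'\le\ell t/2$ we get $m'\ge\frac{2(\ell-1)}{\ell-2}x\log x-O(x)$. By \eqref{eq:Lambda} we also have $\lambda m'\le t+(\ell-1)(m'/m)\log x$, so $m-m'=O(m/\log x)=O(x)$. Hence $G-L'$ is $k$-chromatic and has $O(x)$ components, which gives $A(G-L')=O(1)$.

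As $\frac{2(\ell-1)}{\ell-2}>2$, Lemma~\ref{lem:twins} applies to $L'$. It gives $m'-O(x)$ vertices with the same neighborhood of size $\ell$. Lemma~\ref{lem:xyz} then applies with $\eta=O(x^{-\ell/(\ell-2)})=o(1/x)$. So $G$ is an $(X,Y,Z)$-graph and $P_G(x)=(1+o(1/x))B$. Since $k-1>\ell$, the graph $G$ is of Type 1 and contains $G^*$. Any additional edge destroys some colorings by \eqref{eq:P2}. Thus $G\cong G^*$.

\medskip
\textbf{Case 2:} $t=O(1)$.

If $m'>0$, then Lemma~\ref{lem:g}(iv) gives $g(a,m')\ge at-O(1/x)$, and \eqref{eq:avg} improves to $t=O(\log x/x)$. So $m'=O(\log x)$, and therefore $U=\varnothing$. By \eqref{eq:stab}, the $G_0$-degrees satisfy $\sum_{v\in L}(d_v-\ell)=O(\log x)$. The sum of $d_ud_v$ over the edges of $G_0[L]$ is thus at most $\sum_{v\in L}d_v^3=O(x\log x)$. By Lemma~\ref{lem:edge},
\begin{equation}\label{eq:fine}
D(G)\ge D(G_1)+\beta e(G_0[L])-O(\log x/x^2).
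\end{equation}

We claim that $H=K_k$. Otherwise Theorem~\ref{thm:crit} and Lemma~\ref{lem:g}(ii) give
\[
D(H)\ge g(\lfloor\gamma k\rfloor,h-k)\ge\lambda(h-k)+\frac{\gamma k}{2x}.
\]
In \eqref{eq:Ev}, use this bound for the partition into singletons, and use \eqref{eq:J} for the others, each of which carries a factor of at most $1/x$. As $t=O(1)$, we obtain
\[
E_v\le q(K_k)\exp\Big(-\lambda(h-k)-\frac{\gamma k}{2x}-a_vt+O\Big(\frac1x\Big)\Big).
\]
Now \eqref{eq:holder} and \eqref{eq:fine} give
\[
D(G)\ge\lambda(h-k)+\beta e(G_0)+\frac{\gamma k}{2x}-O(1/x).
\]
This also holds if $m'=0$, since then $D(G_1)=D(H)$. But $\beta e(G_0)\ge\beta\ell(n-h)/2\ge\lambda(n-h)$, so this contradicts \eqref{eq:Dup} for large $k$. The claim follows.

Let $e'=e(G)-\binom k2$. At least $\ell$ edges leave the clique, so $2e'\ge\ell m+\ell$ and $e'\ge\mu$. As $e(G_0)\ge\ell m/2$, we can add $O(1)$ edges of $G$ not in the clique to $G_0$ so that it has at least $\min\{e',\mu+1\}$ edges. Then \eqref{eq:fine} remains valid. Since $H$ is a clique, $D(G_1)=-\sum_v\log(1-a_v/x)\ge\beta\sum_va_v$. Therefore
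\[
D(G)\ge\beta\min\{e',\mu+1\}-O(\log x/x^2).
\]
By Lemma~\ref{lem:sparse}, $e'=\mu$ and $D(G)=\beta\mu+O(\log x/x^2)$.

\medskip
This proves c). To decide between the cases, let $D^*=\beta m+(\ell-1)\log(x-1)$, the value of $D$ corresponding to $B$ colorings. We know that $D(G)\le\min\{D^*,\beta\mu\}+o(1/x)$. In Case 1 we have $D(G)=D^*-o(1/x)$, and in Case 2 we have $D(G)=\beta\mu+o(1/x)$. Using $1/\beta=x-\frac12+O(1/x)$, we compute
\[
\frac{\beta\mu-D^*}\beta=\frac{\ell-2}2(n-n^*)+\Big(\mu-\frac{\ell(m+1)}2\Big)+o(1).
\]
The middle term is $0$ or $1/2$. So Case 2 is impossible for $n\ge n^*+1$, and Case 1 is impossible for $n\le n^*-2$. This proves a) and b).
\end{proof}

\section{Closing Remarks}

It is natural to hope that for all $k\ge\ell$, every extremal graph is of one of the two kinds in Theorem~\ref{thm:trans}. This is false.

\begin{proposition}\label{prop:third}
Let $x=k$ be sufficiently large, $\ell=\lceil\log^3k\rceil$ and $n=k+\lceil3k\log k\rceil$. Then $G^*$ is not extremal, and neither is any graph with $\binom k2+\mu$ edges that contains $K_k$.
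\end{proposition}

\begin{proof}
In an $\ell$-connected graph of the second kind, all degrees outside the clique are at most $\ell+1$. So Lemma~\ref{lem:edge} gives $D\ge\beta\mu-o(1)\ge\frac32\ell\log k-o(1)$, whereas $D(G^*)\le(\ell+3)\log k$.

Let $z=n-k-\ell$. Form $G^\dagger$ by matching the side $Y$ of size $\ell$ in $K_{\ell,z}$ into a disjoint $K_k$. This graph is $\ell$-connected and $k$-chromatic. Fix a coloring of $Y$ with $j$ colors in which the class of $y_1$ has size $\rho$. By the Bonferroni inequalities, its numbers of extensions to $G^\dagger$ and to $G^*$ are respectively
\[
k!(k-j)^z\Big(1-\frac\ell k+O\Big(\frac{\ell^2}{k^2}\Big)\Big)\quad\text{and}\quad k!(k-j)^z\Big(1-\frac{\ell+j-\rho}k+O\Big(\frac{\ell^2}{k^2}\Big)\Big).
\]
So $G^\dagger$ beats $G^*$ provided that $\E(j-\rho)\ge1$, where a partition of $Y$ into $j$ classes is chosen with probability proportional to $(k)_j(k-j)^z$.

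Let $s=\lceil10\log k\rceil$. Splitting one class in two multiplies this weight by at least $k^{-3}$. A class of size greater than $s$ can be split in at least $2^s-1$ ways, and each partition arises from at most $\ell^2$ others by a split. So such a class occurs with probability at most $\ell^2k^3/(2^s-1)\le1/k$. When there is none, $j-\rho\ge\ell/s-s$, which tends to infinity.
\end{proof}

Several questions remain open. Theorem~\ref{thm:trans}(b) determines the number of edges of the extremal graphs, but not the graphs themselves. We do not know how fast $\ell$ may grow with $k$ before the dichotomy of that theorem fails. Theorem~\ref{thm:all} is not an asymptotic formula when $\ell$ is of order $\sqrt{x/\log x}$ or larger, and it would be interesting to find one for $n<Cx\ell$ in that range. Finally, even for large $n$, the exact extremal graphs for $k<\ell<\binom k2-1$ are not known in general.

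\begin{thebibliography}{99}

\bibitem{Engbers} J. Engbers, Maximizing $H$-colorings of connected graphs with fixed minimum degree, {\it J. Graph Theory} {\bf 85} (2017), 780--787.

\bibitem{EEFH} J. Engbers, A. Erey, J. Fox, and X. He, Tomescu's graph coloring conjecture for $\ell$-connected graphs, {\it SIAM J. Discrete Math.} {\bf 35} (2021); arXiv:1912.03236.

\bibitem{EngGal} J. Engbers and D. Galvin, Extremal $H$-colorings of trees and $2$-connected graphs, {\it J. Combin. Theory Ser. B} {\bf 122} (2017), 800--814.

\bibitem{EKS} J. Engbers, L. Keough, and T. Short, Independent sets in $n$-vertex $k$-chromatic $\ell$-connected graphs, arXiv:1907.03913.

\bibitem{FHM} J. Fox, X. He, and F. Manners, A proof of Tomescu's graph coloring conjecture, {\it J. Combin. Theory Ser. B} {\bf 136} (2019), 204--221.

\bibitem{Gallai} T. Gallai, Kritische Graphen II, {\it Publ. Math. Inst. Hungar. Acad. Sci.} {\bf 8} (1963), 373--395.

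\bibitem{GS} H. Guggiari and A. Scott, Maximising $H$-colourings of graphs, {\it J. Graph Theory} {\bf 92} (2019), 172--185.

\bibitem{KW} D. J. Kleitman and D. B. West, Spanning trees with many leaves, {\it SIAM J. Discrete Math.} {\bf 4} (1991), 99--106.

\bibitem{KM1} F. Knox and B. Mohar, Maximum number of colourings. I. $4$-chromatic graphs, arXiv:1708.01781.

\bibitem{KM2} F. Knox and B. Mohar, Maximum number of colourings: $5$-chromatic case, {\it Electron. J. Combin.} {\bf 26(3)} (2019), \#P3.40.

\bibitem{LPS} P.-S. Loh, O. Pikhurko, and B. Sudakov, Maximizing the number of $q$-colorings, {\it Proc. Lond. Math. Soc.} {\bf 101} (2010), 655--696.

\bibitem{SWZ} S. Sun, Y. Wang, and J. Zeng, A proof of Tomescu's generalized coloring conjecture, preprint arXiv:2612.11866.

\bibitem{To} I. Tomescu, Le nombre des graphes connexes $k$-chromatiques minimaux aux sommets \'etiquet\'es, {\it C. R. Acad. Sci. Paris} {\bf 273} (1971), 1124--1126.

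\bibitem{ToBook} I. Tomescu, {\bf Introduction to Combinatorics}, Collets, London and Wellingborough, 1975.

\bibitem{To90} I. Tomescu, Maximal chromatic polynomials of connected planar graphs, {\it J. Graph Theory} {\bf 14} (1990), 101--110.

\end{thebibliography}
\end{document}
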